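\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{assu}[defn]{Assumption}
\newtheorem{constr}[defn]{Construction}
\newcommand{\C}{{\bf C}}
\newcommand{\Aff}{{\bf A}}
\renewcommand{\P}{{\bf P}}
\renewcommand{\O}{{\cal O}}
\newcommand{\X}{{\cal X}}
\newcommand{\A}{{\cal A}}
\newcommand{\CC}{{\cal C}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Gb}{{\bar G}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pf}{\noindent{\sc Proof.~}}
\newcommand{\qed}{\ $\Box$\par\smallskip}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1}}

\title{Automorphisms of generic Galois covers\\ with a very ample branch divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

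\begin{document}
\maketitle

\begin{abstract}
Fantechi and Pardini proved that an abelian cover with generic and sufficiently ample building data has no automorphisms outside its Galois group. We find the optimal form of their ampleness condition and extend the result to all finite groups.

Let $X\to Y$ be a Galois cover of projective manifolds of dimension $n\ge2$, with group $G$, simple normal crossing branch locus and $K_X$ ample. Suppose that one component $D$ of the branch locus is very ample and generic in its linear system. We prove that $\Aut(X)=G$, unless $D$ is a hyperplane or a quadric in $\P^n$, or a hyperplane section of a quadric. All three exceptions occur in every dimension, and they occur only when $K_X^n<(1+1/n)^n\#G$.
\end{abstract}

\section{Introduction}
Branched covers are one of the main sources of examples of varieties of general type, and since Pardini's structure theorem \cite{Pa} abelian covers have been especially convenient to work with. A Galois cover comes with a group of automorphisms. In order to use this group as an invariant, for instance to tell apart components of a moduli space, one needs to know that there are no other automorphisms.

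The basic result in this direction is the main theorem of Fantechi and Pardini (\cite{FP}, theorem 4.6). Let $X\to Y$ be a smooth abelian cover with group $G$ and ample canonical class, branched with order $m_i$ over divisors $D_i$, and embed $Y$ in $\P^{N-2}$. They show that $\Aut(X)=G$ for generic $D_1$ if
$$|D_1-m_1N\O_Y(1)|\ \hbox{ is free and }\ K_Y-(m_1-1)N\O_Y(1)+\sum\Bigl(1-\frac1{m_i}\Bigr)D_i\ \hbox{ is ample.}$$
The positivity required grows with the branching order and with the dimension of the ambient space. The sharper results known to us concern special families. Lyu and Pan \cite{LP} treat very general simple cyclic covers of $\P^n$ for $n\ge3$, and Lorenzo \cite{Lo} treats generic Horikawa surfaces. The parallel problem for complete intersections and hypersurface sections is studied in \cite{CPZ} and \cite{LZ}.

Our main theorem \ref{main} says that in dimension $n\ge2$ it is enough for one branch divisor $D$ to be very ample and generic, provided that $(Y,\O(D))$ is none of
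$$(\P^n,\O(1)),\qquad(\P^n,\O(2)),\qquad(Q^n,\O(1)),$$
where $Q^n$ is a smooth quadric. The other branch divisors may be as special as one likes, the second ampleness condition disappears, and $G$ need not be abelian. For the three excluded pairs the conclusion still holds if $K_X^n\ge(1+1/n)^n\#G$. In particular the coefficient $m_1N$ above can be replaced by $3$.

The result is sharp. For each of the three pairs and each $n\ge2$ there are abelian covers with extra automorphisms for generic $D$ (example \ref{sharp}), so $3$ cannot be replaced by $2$. Moreover ``very ample'' cannot be weakened to ``ample and base point free'', by example 4.9 of \cite{FP}. We do not list all the covers with extra automorphisms over the three excluded pairs.

As in \cite{FP}, and ultimately \cite{MM}, the proof rests on specializing automorphisms. However, we do not choose a particular degeneration. We consider the covers $X_s$ for all $s\in H^0(Y,\O(D))$ at once. If the generic automorphisms specialize in codimension one, they extend over the whole vector space, and their action on the nonreduced fibre over $s=0$ forces them to lie in $G$. Specialization can fail only where $D$ is not transversal to a point or a curve cut out by the other branch divisors. When this happens we use singular fibres, in the spirit of \cite{CPZ}, to reduce to a question about generic stabilizers in a linear algebraic group. Two further tools are borrowed: the weight function of pluricanonical forms \cite{MN}, and the estimate of average orders of vanishing by volumes, familiar from K-stability \cite{Fu}.

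Section 2 fixes the notation. In section 3 we construct the family $X_s$ and extend automorphisms over it. Section 4 contains the main theorem and the examples. Its proof uses a statement on generic stabilizers, which is established in section 6 after a study of unipotent symmetries in section 5.

\section{Notation and conventions}
We work over $\C$, and ``generic'' refers to the Zariski topology. We often use that a finite group acting faithfully on a variety acts faithfully on the tangent space at any fixed point. The three polarized manifolds displayed in the introduction are called {\em exceptional}.

\begin{assu}\label{assu} $f:X\to Y$ is a Galois cover with finite group $G$, the varieties $X$ and $Y$ are smooth and projective of dimension $n\ge2$, and $K_X$ is ample. The branch locus $D+B$ has simple normal crossings, and its component $D$ is very ample.
\end{assu}

Let $m$ be the branching order over $D$, and $m_i$ that over the component $B_i$ of $B$. Put $L=\O_Y(D)$, $V=H^0(Y,L)$ and $c=1-1/m$. For $s\in V$ with divisor $D_s$, set
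$$\Delta_s=cD_s+\sum(1-1/m_i)B_i,\qquad M=K_Y+\Delta_s .$$
The class $M$ is ample and independent of $s$, and $K_X=f^*M$.

A {\em stratum} is an irreducible component of an intersection of some of the $B_i$, including $Y$ itself. We speak of point strata and curve strata. A stratum $W$ is {\em critical} if
$$a(W):=1-\frac1m-\sum_{B_i\supset W}\frac1{m_i}-\frac{\dim W}2>0 .$$
A critical stratum has dimension $\le1$. If $m=2$ it is a point, and $m_i\ge3$ for all $B_i$ through it.

Locally $f$ raises coordinates to powers, and the stabilizer of a point is the direct product of the inertia groups of the ramification divisors through it. The divisor $R=f^{-1}(D)_{\rm red}$ is smooth and ample, hence irreducible. Its inertia group $H$ is therefore normal. It is even central, as conjugation preserves its faithful character on the normal bundle of $R$. Let $h\in H$ be the monodromy around $D$. We write $\Gb=G/H$, $Z=X/H$, and factor $f$ as
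$$X\stackrel q\longrightarrow Z\stackrel\pi\longrightarrow Y .$$
The pullback of $L$ to $Z$ is again denoted by $L$.

Each component of the inverse image of a stratum of positive dimension meets $R$. Hence {\em a point of $X\setminus R$ fixed by a nontrivial element of $H$ lies over a point stratum}. Away from the point strata, $Z$ is thus smooth and $q$ is a simple cyclic cover.

\begin{lem}\label{div} Let $W\cong\P^1$ be a stratum containing no point stratum. Then $m$ divides $L\cdot W$, each $m_i$ divides $B_i\cdot W$, and
$$M\cdot W=-2+c\,L\cdot W-\sum B_i\cdot W/m_i .$$
\end{lem}
\Pf A component of $\pi^{-1}(W)$ is \'etale over $W$, hence isomorphic to it. Near this component $L$ is divisible by $m$ and $\pi^*B_i$ by $m_i$. The formula is adjunction.\qed

For a stratum $W$, let $W^\vee\subset V$ be the cone of sections that are not transversal to $W$; if $W$ is a point, these are the sections vanishing there. We call $s$ {\em transversal} if it lies in no $W^\vee$. By biduality \cite{Kl}, distinct strata have distinct duals. Moreover, for generic $s\in W^\vee$ the singular scheme of $s|_W$ is the linear space annihilated by $T_sW^\vee$, called the contact locus. If $(Y,L)\ne(\P^n,\O(1))$, the contact locus for $W=Y$ has dimension $\le n-2$, by Landman's parity theorem \cite{Ein}.

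\section{Deformations of the branch divisor}
In this section we move $D$, keeping $B$ fixed, and study how automorphisms specialize.

\begin{constr}{\rm Write $q_*\O_X=\bigoplus_{j=0}^{m-1}{\cal F}_j$, where ${\cal F}_j$ is the $H$-eigensheaf containing $z^j$ for a local equation $z$ of $R$. Let $s_*$ be an equation of $D$. If $j+k\ge m$, the product ${\cal F}_j\otimes{\cal F}_k\to{\cal F}_{j+k-m}$ vanishes over $D$. Multiply these products by $s/s_*$ and leave the others unchanged. This defines a finite flat $G$-cover $\X\to Y\times V$, with fibres $X_s\to Z\to Y$. We keep the letters $f,q,R$ for the fibres.

Away from the point strata $X_s$ is given over $Z$ by $z^m=s$. Near a point stratum where $s\neq0$ it is analytically isomorphic to $X$. So $X_s$ is smooth for transversal $s$. The fibre over $0$ is nonreduced, with reduction $Z$. If $G$ is abelian, $X_s$ is obtained by replacing $D$ with $D_s$ in the building data.}
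\end{constr}

Over the transversal sections the relative automorphism scheme is finite and unramified (\cite{FP}, corollary 4.5). It is therefore \'etale over the open cone $V^\circ$ where its fibres have minimal order. Let $\tilde V$ be the normalization of $V$ in a connected finite \'etale cover of $V^\circ$ over which it becomes a constant group $\Gamma\supset G$. Let $\tilde\X\to\tilde V$ be the induced family. Our aim is to prove that $\Gamma=G$.

\begin{lem}\label{disc} There is a closed set $\Xi\subset V$ of codimension $\ge2$ with the following property. Each non-transversal $s_0\notin\Xi$ lies on exactly one $W^\vee$, which is a hypersurface, smooth at $s_0$. Transversality fails at a single point $p$, which lies on no stratum smaller than $W$. Let $s_t$ be a line transversal to $W^\vee$ and put $r=\dim W$. Then in suitable analytic coordinates at $(p,0)\in Y\times\Aff^1$,
$$B=\{x_1\cdots x_{n-r}=0\},\qquad s_t=t+x_1+\dots+x_{n-r}+y_1^2+\dots+y_r^2 .$$
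For a divisorial valuation $v$ centred at $(p,0)$, the log discrepancy with respect to $(Y\times\Aff^1,\Delta_{s_t}+Y\times0)$ satisfies
$$A(v)\ge-a(W)\,\mu(v),\qquad\mu(v):=\min\{v(t),v(x_i),2v(y_j)\}.$$
In particular $(Y,\Delta_{s_0})$ is log canonical if $W$ is not critical.
\end{lem}
\Pf By biduality, for generic $s_0$ in a hypersurface $W^\vee$ the restriction $s_0|_W$ has one singular point $p$, which is nondegenerate, and $T_{s_0}W^\vee=\{s(p)=0\}$. As $s_0$ is transversal to all other strata, $p$ lies on no smaller stratum and $\partial s_0/\partial x_i\ne0$ at $p$. The normal form follows from the Morse lemma with a parameter, after multiplying $t$ and the $x_i$ by units.

Blow up with weight $1$ for $t,x_i$ and weight $1/2$ for $y_j$. The exceptional divisor has log discrepancy $-a(W)$, and $v$ takes the value $\mu(v)$ on it. Together with the strict transform of the boundary it has normal crossings in orbifold charts. This gives the inequality, and the last assertion follows by adjunction.\qed

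\begin{prop}\label{extend} The action of $\Gamma$ on $\tilde\X$ extends over the complement of the $W^\vee$ with $W$ critical. If $K_X^n\ge(1+1/n)^n\#G$, it extends over all of $\tilde V$.
\end{prop}
\Pf For sufficiently divisible $k$, the relative $k$-canonical forms make up the free module
$$\Lambda_k=H^0(Y,\O(kM)\otimes f_*\O_X)\otimes\O_{\tilde V},$$
and $\tilde\X={\rm Proj}\bigoplus\Lambda_k$. An element $\gamma\in\Gamma$ acts on $\Lambda_k$ by a matrix of rational functions. As $\tilde V$ is normal, it is enough to find the divisors along which these can have poles.

Restrict to a curve germ in $\tilde V$ lying over a generic line $s_t$, with $s_0$ a generic point of a hypersurface of $V$. The central fibre $X_{s_0}$ is normal and irreducible. Let $v_0$ be its valuation, normalized by $v_0(t)=1$, and let $v=\gamma(v_0)$. Let $A(v)$ be the log discrepancy with respect to the total space and its central fibre. By the Hurwitz formula it can be computed on the pair of lemma \ref{disc}. The weight $v(\omega)+kA(v)$ of a $k$-canonical form does not depend on the model \cite{MN}, so
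$$v_0(\gamma^*\omega)=v(\omega)+kA(v).$$
If $A(v)\ge0$, this shows that $\gamma^*\Lambda_k\subset\Lambda_k$, and there is no pole.

Suppose $A(v)<0$. The pair is log smooth wherever $s_0$ is transversal. So $s_0\in W^\vee$ with $W$ critical, $v$ is centred at $(p,0)$, and $\mu=\mu(v)>0$. As $\det\gamma^*$ is a root of unity, $\sum v_0(\gamma^*\omega_j)\le0$ for every basis $(\omega_j)$ of $\Lambda_k$. Hence the average of the $v(\omega_j)$ is at most $k\,a(W)\mu$.

Choose a constant basis adapted to the order of vanishing at $p$, where $x_i$ has weight $1$ and $y_j$ has weight $1/2$. A section of order $\ge b$ has $v\ge b\mu$. Asymptotically the basis has $\#G\,M^nk^n/n!$ elements, and having order $\ge b$ imposes at most $\#G\,2^rb^n/n!$ conditions. So the average order is at least $\frac n{n+1}(M^n/2^r)^{1/n}k-o(k)$. Therefore
$$M^n\le2^ra(W)^n(1+1/n)^n<(1+1/n)^n,$$
because $r\le1$ and $a(W)<2^{-r}$. Since $K_X^n=\#G\,M^n$, both assertions follow.\qed

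\begin{prop}\label{cone} If the action of $\Gamma$ extends over all of $\tilde V$, then $\Gamma=G$.
\end{prop}
\Pf The group $\C^*$ acts on $\X$ over $Z$ by $(z,s)\mapsto(\tau z,\tau^ms)$. After replacing $\tau$ by a power, the action lifts to $\tilde V$ and $\tilde\X$. It commutes with $\Gamma$ because $\C^*$ is connected. The ring of $\tilde V$ is nonnegatively graded, with $\C$ in degree zero, so all orbits in $\tilde V$ converge to one point $o$ as $\tau\to0$. Now $\Gamma$ acts on the reduced fibre over $o$, which is $Z$, and
$$\lim_{\tau\to0}\tau\cdot x=q(x)\qquad\hbox{for all }x\in\tilde\X .$$
Thus each $\gamma\in\Gamma$ covers an automorphism $\bar\gamma$ of $Z$ that is independent of $s$. For every $s\in V^\circ$, $\bar\gamma$ preserves the branch divisor $\pi^{-1}(D_s)$ of $X_s\to Z$. As $L$ is very ample, $\pi\bar\gamma=\pi$. Hence $\gamma\in G$.\qed

\section{Main theorem}
In the presence of critical strata we proceed in two stages. The first is the following proposition, whose proof is postponed to section 6.

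\begin{prop}\label{norm} Assume that $(Y,L)$ is not exceptional and that there is a stratum of dimension $\le1$. Then for generic $s$ every automorphism of $Z$ preserving $\pi^{-1}(D_s)$ belongs to $\Gb$. In particular the normalizer of $H$ in $\Gamma$ is $G$.
\end{prop}

The second stage is to show that $H$ is normal. Let $\Gamma_0$ be the subgroup of $\Gamma$ generated by the conjugates of $H$.

\begin{lem}\label{node} Assume $(Y,L)\ne(\P^n,\O(1))$. Then $\Gamma_0\cap G=H$, and $\Gamma_0$ has a faithful representation in which $h$ is a pseudoreflection. If $m\ge3$, then $\Gamma_0=H$.
\end{lem}
\Pf We first check that $Y^\vee\not\subset W^\vee$ if $\dim W\le1$. Otherwise a generic $s\in Y^\vee$ fails to be transversal to $W$ at some point $w(s)$, which locally depends holomorphically on $s$. Differentiating $s(w(s))=0$ shows that $T_sY^\vee$ annihilates $w(s)$. So $w(s)$ lies in the contact locus of $s$ with $Y$. The part of the conormal variety of $Y$ lying over $W$ then dominates $Y^\vee$. It has codimension $\ge n-1$, so the contact locus has dimension $\ge n-1$, which is impossible.

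Let $s\in Y^\vee$ be generic. By proposition \ref{extend}, $\Gamma$ acts on $X_s$. As $s$ vanishes at no point stratum, the singular points of $X_s$ lie on $R$ and have equation $z^m=s$. At such a point let $T$ be the tangent space, and $T'\subset T$ the kernel of the quadratic part of the equation. Then $h$ fixes the point and is a pseudoreflection of $T$. If $m\ge3$, it acts trivially on $T/T'$. These properties hold at every singular point, so they are shared by all conjugates of $h$. In particular $\Gamma_0$ fixes the singular locus pointwise.

Take a singular point $x$ over a generic point of the contact locus. It does not lie over $B$, so its stabilizer in $G$ is $H$. The action of $\Gamma_0$ on $T$ is faithful, since $\Gamma_0$ acts faithfully on $\tilde\X$ and trivially on the base. Finally, $T'$ is the sum of the $z$-axis and of the tangent space to the singular locus. So for $m\ge3$ the group $\Gamma_0$ acts faithfully on a line. It is then cyclic, and equal to $H$.\qed

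\begin{lem}\label{dih} Assume that $m=2$ and that there is a critical stratum $p$. Then $\Gamma$ has no normal subgroup $\langle\rho\rangle$ of odd prime order with $h\rho h=\rho^{-1}$.
\end{lem}
\Pf Suppose there is one. Let ${\cal D}=\langle\rho,h\rangle$, let $G'$ be the centralizer of $\rho$ in $G$, and let $s$ be generic. At a point of $R$ fixed by $\rho$ the element $h$ is a reflection. So the tangent space there is the sum of a subspace fixed by ${\cal D}$ and of two eigenlines of $\rho$ exchanged by $h$.

\step{First step:} {\em a generator $g\notin G'$ of an inertia group over $B$ has order $2$.} The ample divisor $\rho(R)$ meets the divisor fixed by $g$ in some point $x$. The stabilizer of $x$ contains $h'=\rho h\rho^{-1}$ and $gh'g^{-1}\ne h'$, hence all of ${\cal D}$. In particular $x\in R$. Since $g$ normalizes $\langle\rho\rangle$ without centralizing it, $g$ exchanges the two eigenlines. A pseudoreflection with this property has order $2$.

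\step{Second step:} {\em restriction to a curve.} Let $W$ be a curve stratum through $p$, and $\hat W$ a component of $f^{-1}(W)$. All branching orders at $p$ are $\ge3$, so $\hat W$ is a component of the fixed locus of a subgroup of $G'$. The group ${\cal D}$ permutes the positive-dimensional components of this smooth locus. Each of them meets $R$, hence is preserved by $h$, hence by the conjugates of $h$ in ${\cal D}$. Thus ${\cal D}$ acts on $\hat W$. The action is faithful: at a point of $\hat W\cap R$ the element $h$ acts by $-1$ on the tangent line, which therefore cannot be fixed pointwise by $\rho$.

Let $C$ be the quotient of $\hat W$ by its stabilizer in $G'$, and let $\Sigma\subset C$ be the branch set of $\hat W\to C$. As ${\cal D}$ commutes with $G'$ and has trivial centre, it acts faithfully on $(C,\Sigma)$. The cover $C\to W$ is cyclic. By the first step it is branched, always with order $2$, over $D_s\cap W$ and over some point strata different from $p$. The set $\Sigma$ is the inverse image of the remaining point strata of $W$.

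\step{Final step.} Suppose that $C$ is rational. Then $C\to W$ is a double cover of $\P^1$ with two branch points. If $\Sigma$ were just the fibre over $p$, the cover $\hat W\to W$ would have three branch points. Their monodromies would be the central involution $h$, an involution, and an element of order $\ge3$, and these cannot have product $1$. So either $C$ has positive genus, or it is a double cover of $W$ and $\#\Sigma\ge4$.

Now let $s$ tend to a generic section vanishing at $p$. The branch points of $C\to W$ stay distinct, so $C$ has a smooth limit. The points of $\Sigma$ over $p$ collide in pairs exchanged by $h$, and there are no other collisions. By the previous paragraph, the stable limit of $(C,\Sigma)$ consists of the limit of $C$ with one rational tail for each pair. The group ${\cal D}$ acts faithfully on it. Since $h$ preserves each component, so does ${\cal D}$. Thus ${\cal D}$ fixes the nodes and acts on each component through a cyclic group. Then $\rho$ acts trivially, a contradiction.\qed

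\begin{thm}\label{main} Let $X\to Y$ be a Galois cover as in assumption {\rm\ref{assu}}. Suppose that at least one of the following holds:
\begin{enumerate}
\item $(Y,\O(D))$ is not $(\P^n,\O(1))$, $(\P^n,\O(2))$ or $(Q^n,\O(1))$;
\item $K_X^n\ge(1+1/n)^n\#G$;
\item there is no critical stratum.
\end{enumerate}
Then $\Aut(X_s)=G$ for generic $s\in H^0(Y,\O(D))$.
\end{thm}
\Pf Cases 2 and 3 follow from propositions \ref{extend} and \ref{cone}. In case 1 we may therefore assume that there is a critical stratum. By proposition \ref{norm} it suffices to prove that $\Gamma_0=H$. For $m\ge3$ this is lemma \ref{node}.

Let $m=2$. The centralizer of $h$ in $\Gamma_0$ lies in $\Gamma_0\cap G=H$. So $H$ is a Sylow $2$-subgroup of $\Gamma_0$ and has a normal complement $N$, on which $h$ acts without nontrivial fixed points. Hence $N$ is abelian and is inverted by $h$. Since $h$ is a reflection in a faithful representation, only one pair $\chi^{\pm1}$ of nontrivial characters of $N$ can occur there. So $N$ is cyclic, and its subgroups are normal in $\Gamma$. By lemma \ref{dih}, $N$ is trivial.\qed

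\begin{cor} The conclusion of theorem {\rm\ref{main}} holds in each of the following cases:
\begin{enumerate}
\item $|D-3\O_Y(1)|$ is base point free for some projective embedding of $Y$;
\item $Y=\P^n$ and $\deg(D+B)\ge2n+5$;
\item all branching orders are at most $3$.
\end{enumerate}
\end{cor}
\Pf In the first case $D$ has degree $\ge3$ on every curve, so $(Y,L)$ is not exceptional. In the second $\deg M\ge3/2\ge1+1/n$. In the third no stratum is critical.\qed

\begin{ex}\label{sharp}{\rm Let $k\ge n+3$, and let $Q$ denote a generic quadratic form. The following abelian covers satisfy assumption \ref{assu}.

The Fermat hypersurface of degree $k$ in $\P^{n+1}$ is a cover of $\P^n$ branched over $n+2$ hyperplanes. Moving one hyperplane generically does not change its isomorphism class, and the permutations of the coordinates are extra automorphisms.

In $\P(1,\dots,1,k)$ consider $w^2=Q(x_0^k,\dots,x_n^k)$, with $\mu_k^{n+1}/\mu_k$ acting on the $x_i$. The quotient is the quadric $w^2=Q(u_0,\dots,u_n)$, and the branch divisors are the hyperplane sections $u_i=0$.

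In the same space consider $w^2=x_0^{2k}+Q(x_1^k,\dots,x_n^k)$, with group $(\mu_{2k}\times\mu_k^n)/\mu_k$. The quotient is $\P^n$, and the branch divisors are the quadric $D=\{w^2=Q(u_1,\dots,u_n)\}$ and the hyperplanes $u_i=0$.

In the last two cases a generic choice of $D$ is brought back to the given form by completing the square, and $w\mapsto-w$ is an extra automorphism.}
\end{ex}

\section{Unipotent symmetries}
Let $\A$ be the linear algebraic group of automorphisms of $Z$ together with a lifting to $L$. It contains $\Gb$ and acts on $V_Z=H^0(Z,L)$, and $V=V_Z^{\Gb}$. Let $\CC$ be the identity component of the centralizer of $\Gb$. It acts on $(Y,L)$ and preserves each stratum. Its Lie algebra $\cc$ acts faithfully on $V$.

\begin{lem}\label{inv} Let $s$ be transversal, and let $\xi\in\cc$ be nonzero and nilpotent with $\xi^3s=0$. Then $m\ge3$ and $\xi^2s\ne0$. Put $\alpha=\xi^2s/2$ and $w=\xi s/\xi^2s$. There is an involution $\iota\in\A$ that normalizes $\Gb$, fixes $s$ and $\alpha$, and acts on the orbits of $\xi$ in $\{\alpha\neq0\}\subset Y$ by $w\mapsto-w$. On $V$ one has $\iota\xi\iota=-\xi$.
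\end{lem}
\Pf There is an invariant open set $Y_1\times\Aff^1\subset Y\setminus B$ on which $\xi$ acts by translations and $L$ has an invariant trivialization. Its inverse image in $Z$ is $Z_1\times\Aff^1$. After shrinking $Y_1$, the cover $X_s$ is given there by $z^m=\epsilon s$, where $\epsilon$ is a unit on $Z_1$ and $s$ has degree $\le2$ along $\Aff^1$. As $X_s$ is not uniruled, the degree is $2$ and $m\ge3$.

Thus $s=\alpha w^2+\beta$ with $\beta$ invariant, and $(z,w)\mapsto(z,-w)$ is a birational involution of $X_s$. It is biregular because $K_{X_s}$ is ample. It commutes with $H$ and covers a birational map of $Y$, so it normalizes $G$. We take for $\iota$ the induced automorphism of $Z$, lifted to $L$ so as to fix $s$.\qed

\begin{lem}\label{conic} If $\xi^3V=0$ for some nonzero nilpotent $\xi\in\cc$, then $(Y,L)$ is exceptional.
\end{lem}
\Pf Apply lemma \ref{inv} to a generic $s=\alpha w^2+\beta$. The closure of a generic orbit is a smooth conic, which meets $B$ at most in its point at infinity and meets $D_s$ in two other points. The monodromy of $X_s$ around the point at infinity is therefore $h^{-2}\ne1$. By section 2 this point is a point stratum $p$, necessarily the same for all generic orbits. So the sections vanishing at $p$ are those of degree $\le1$ in $w$. Decomposing them under $\iota$ gives
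$$V=\C s\oplus\alpha wJ\oplus E,$$
where $E=\ker\xi$ and $J$ is a space of invariant rational functions. Let $f_1=1,f_2,\dots,f_k$ be a basis of $J$.

For small $f\in J$, the involution attached to $s+2\alpha wf$ is $w\mapsto-w-2f$. Composing with $\iota$, we see that $f\xi$ generates a unipotent group of automorphisms of $(Y,B,L)$. This group preserves the $n$ branches of $B$ at $p$, so it acts trivially on $T_pY$. Hence $\alpha f_af_b=f_a\xi(\alpha wf_b)$ belongs to $E$ and vanishes doubly at $p$.

Put $u_a=\alpha wf_a/s$ and $v_{ab}=\alpha f_af_b/s$. As $w\to\infty$ along a generic conic,
$$u_a\sim f_a/w,\qquad v_{ab}\sim f_af_b/w^2,\qquad\eta/s=O(w^{-2})\ \hbox{ for }\eta\in E .$$
So the $u_a$ have independent differentials at $p$. Complete them to coordinates by $g_1,\dots,g_{n-k}\in E/s$; then $\iota(u,g)=(-u,g)$. Since $f_a=u_a/u_1$, the tangent lines of the conics at $p$ are dense in $\{g=0\}$. Hence the quadratic part of $v_{ab}$ restricts to $u_au_b$ on $\{g=0\}$. It follows that the $g_j$ and $v_{ab}$ generate the maximal ideal of $Y/\iota$ at $p$. In other words, the map $\varphi:Y\setminus D_s\to E^*$ given by the functions $\eta/s$ embeds the germ of $Y/\iota$ at $p$.

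The map $\varphi$ sends the conics to lines through $0$, so the closure $K$ of its image is an irreducible cone of dimension $n$. Such a cone is analytically irreducible at its vertex. Its germ there is therefore that of $Y/\iota$. Comparing embedding dimensions, we find that the $g_js$ and the $\alpha f_af_b$ with $a\le b$ form a basis of $E$. Thus $K$ is the product of $\C^{n-k}$ with the affine cone over the Veronese variety $v_2(\P^{k-1})$, and is normal.

The $\iota$-invariant function $u_au_b=v_{ab}-v_{ab}\beta/s$ is a holomorphic germ on $K$. Along the rulings of $K$ its two terms are homogeneous of degrees $1$ and $2$. Hence $v_{ab}\beta/s$ is a quadratic form $q_{ab}$ on $K$.

If $k=1$, then $\dim V=n+2$ and $Y$ satisfies the quadratic equation $u_1^2=v_{11}-q_{11}$. So $Y$ is a quadric. If $k\ge2$, the function $\beta/s=q_{ab}/v_{ab}$ is regular on $K$ outside codimension $k$. It is therefore a linear form, that is, $\beta\in E$. Then $\alpha w^2$, $\alpha wf_a$, $\alpha f_af_b$, $g_js$ form a basis of $V$, and $Y$ is the cone over $v_2(\P^k)$ with vertex $\P^{n-k-1}$. As $Y$ is smooth, $k=n$.\qed

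\section{Generic stabilizers}
In this section we prove proposition \ref{norm}. We begin with an estimate for torus actions.

Let $\lambda$ be a one-parameter subgroup of $\CC$, with a fixed point $p\in Y$ at which the cotangent weights $\mu_1,\dots,\mu_n$ are positive. The section $u\in V$ of lowest weight is nonzero at $p$. The affine set $\{u\ne0\}$ is $\C^n$, with coordinates of weights $\mu_i$, among which we may include equations of the $B_i$ through $p$. Dividing by $u^k$, we regard sections of $kL$ as polynomials and give them their weights as polynomials. Let $S$ be the limit of $1/k$ times the average weight on $H^0(Y,kL)$.

\begin{lem}\label{oko} Rescale the weights so that $S=1$.
\begin{enumerate}
\item $L^n\mu_1\cdots\mu_n\le(1+1/n)^n<3$.
\item Assume $L^n\ge3$, $\mu_1,\dots,\mu_{n-1}\ge1$ and $\mu_n\ge1/2$. Then $V$ does not have two weights $T>T'\ge2$ with $T\ge5/2$.
\end{enumerate}
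\end{lem}
\Pf Attach to a polynomial its smallest exponent in the degree-lexicographic order. Let $\Pi$ be the corresponding Okounkov body of $L$ \cite{LM}. It lies in the positive orthant and has volume $L^n/n!$. The average of $\ell(x)=\sum\mu_ix_i$ over $\Pi$ is $S=1$. Among subsets of the orthant of given volume, this average is smallest for a simplex $\{\ell\le b\}$, where it equals $nb/(n+1)$. This proves 1.

Under the assumptions of 2, part 1 gives $\mu_i<2$ for all $i$. As $L$ is very ample, $\Pi$ contains the simplex $\sigma_0$ with vertices $0,e_1,\dots,e_n$. Suppose that $\Pi$ also contains lattice points $P,P'$ with $\ell(P)=T$ and $\ell(P')=T'$. Then $P'\notin\sigma_0$, and the convex hull of $\sigma_0$ and $P'$ is $\sigma_0\cup\sigma_1$, where $\sigma_1$ has vertices $P',e_1,\dots,e_n$. The point $P$ lies outside this hull, hence beyond a facet spanned by $P'$ and $n-1$ of the $e_i$. Let $\sigma_2$ be the simplex spanned by $P$ and this facet.

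For a simplex $\sigma$, the number $I(\sigma)=(n+1)!\int_\sigma(\ell-1)$ equals $n!\,{\rm vol}(\sigma)$ times the sum of the values of $\ell-1$ at the vertices. Hence
$$I(\sigma_0)\ge-3/2,\qquad I(\sigma_1)\ge1/2,\qquad I(\sigma_2)\ge2 .$$
Outside $\sigma_0$, the function $\ell-1\ge x_1+\dots+x_{n-1}+x_n/2-1$ can be negative only on the simplex with vertices $e_1,\dots,e_n,2e_n$. So the rest of $\Pi$ contributes at least $-1/2$. The total is positive, whereas it should be $0$.\qed

The stabilizer in $\A$ of a transversal section $s$ is finite, because a vector field on $Z$ tangent to $\pi^{-1}(D_s)$ lifts to $X_s$. Given a closed subgroup $A_0\subset\A$ containing $\Gb$, we write $\Phi_s$ for the stabilizer of $s$ in $A_0$. We fix a dense open set $\Omega\subset V$ of transversal sections, as small as we wish, over which the $\Phi_s$ form a finite \'etale group scheme.

We shall use the following rigidity property. {\em If $\Phi_s$ lies in a closed subgroup $A$ for all $s$ in an irreducible subvariety of $\Omega$, then these $\Phi_s$ are conjugate under the identity component $C_A$ of the centralizer of $\Gb$ in $A$.} Indeed $H^1(\Phi_s,{\rm Lie}\,A)=0$, so a cocycle vanishing on $\Gb$ is the coboundary of a $\Gb$-invariant vector. The $C_A$-orbits are therefore open in the scheme of homomorphisms $\Phi_s\to A$ extending the inclusion of $\Gb$.

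\begin{prop}\label{desc} Assume that $(Y,L)$ is not exceptional. Let $F_0\subset V_Z$ be an $A_0$-submodule such that $\Phi_s$ acts nontrivially on $F_0\cap V$ for $s\in\Omega$. Then there are $s\in\Omega$ and a nonzero nilpotent $\xi\in\cc\cap{\rm Lie}\,A_0$ with
$$\xi s\in F_0,\qquad\xi^3s=0,\qquad\sum_{\gamma\in\Phi_s}\gamma\xi\gamma^{-1}=0 .$$
\end{prop}
\Pf The assignment $s\mapsto\Phi_s$ is a rational map $\Phi$ from $V$ to a symmetric power of $A_0$, which is affine. Enlarge the set $\Xi$ of lemma \ref{disc}, keeping its codimension $\ge2$, so that:
\begin{itemize}
\item $\Phi$ tends to infinity at every point of its polar hypersurface outside $\Xi$; we call these points {\em polar};
\item if $W^\vee$ contains a polar point, then all points of $W^\vee\setminus\Xi$ are polar;
\item if $\CC$ acts nontrivially on a curve stratum, $\Xi$ contains the sections tangent to that curve at a fixed point of $\CC$.
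\end{itemize}

\step{First step:} {\em a minimal configuration.} Consider triples $(A,F,\Aff)$, where $\Gb\subset A\subset A_0$ is a closed subgroup, $F\subset V_Z$ is an $A$-submodule, and $\Aff=s+(F\cap V)$ for some $s\in\Omega$. We require that $A$ preserve $s+F$ and that $\Aff\cap\Xi$ have codimension $\ge2$ in $\Aff$. We also require that, for all $s\in\Aff\cap\Omega$, the group $\Phi_s$ lie in $A$ and act nontrivially on $F\cap V$.

One such triple is $(A_0,V_Z,V)$. Given a triple, let $F'\subset F$ be a submodule with $\Phi_s$ acting nontrivially on $F'\cap V$; by rigidity this condition does not depend on $s$. Then we get a new triple by taking a generic coset $s+(F'\cap V)$ in $\Aff$ and the stabilizer of $s+F'$ in $A$. So there are triples with $F\subset F_0$. Among them choose one minimizing first $\dim F$ and then $\dim A$. Then $\Phi_s$ acts trivially on $F'\cap V$ for every proper submodule $F'\subset F$. Moreover every character $\chi$ of $A$ has finite order, since $\ker\chi^{\#\Phi_s}$ contains all the $\Phi_s$.

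Let $\uu$ be the Lie algebra of the unipotent radical of $A$, and fix $s\in\Aff\cap\Omega$. Suppose $\uu^{\Gb}\ne\uu^{\Phi_s}$. Then there is a nonzero $\xi\in\uu^{\Gb}$ whose average over $\Phi_s$ is zero. We have $\xi s\in F$, so $\xi^2s\in\uu F\cap V$. This space is $\xi$-stable, and $\Phi_s$ acts trivially on it because $\uu F\ne F$. So $\xi$ acts on it as its average does, and $\xi^3s=0$. This is what we wanted.

From now on we suppose $\uu^{\Gb}=\uu^{\Phi_s}$, and we look for a contradiction. Choose a Levi subgroup $A_1\subset A$ containing $\Phi_s$ \cite{Mo}. Then $C_A=C_{A_1}\exp\uu^{\Gb}$, and the second factor centralizes $\Phi_s$. By rigidity $A_1$ contains $\Phi_{s'}$ for all $s'\in\Aff\cap\Omega$. So $A=A_1$ is reductive, and it has a fixed point $s^0\in\Aff$.

The restriction of $\Phi$ to $\Aff$ is constant on generic lines through $s^0$. It is not constant, because $\Phi_s$ acts nontrivially on $\Aff$. So it is not regular at $s^0$, and it has poles along a hypersurface of $\Aff$. Hence $\Aff$ contains polar points.

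\step{Second step:} {\em for every polar $s_0\in\Aff$ there is a nontrivial one-parameter subgroup $\lambda$ of $C_A$ for which all weights of $s_0$ are $\ge0$.} Otherwise $s_0\in V$ is properly stable for the reductive group $C_A$, by the Hilbert--Mumford criterion. Choose a maximal compact subgroup $K\subset A$ containing $\Gb$, and a $K$-invariant hermitian norm on $V_Z$. Let $s_j\to s_0$ with $s_j\in\Aff\cap\Omega$, and let $c_js_j$ have minimal norm in the closed orbit $C_As_j$. The vectors $c_js_j$ are bounded. Their limit points have the same invariants as $s_0$, so they are stable. The action on the stable locus is proper \cite{GIT}, so the $c_j$ are bounded.

The differential of $g\mapsto\|gc_js_j\|^2$ at $1\in A$ is $\Gb$-invariant and vanishes on the $\Gb$-invariant part of ${\rm Lie}\,A$. Hence it vanishes. By Kempf--Ness \cite{KN} the finite stabilizer of $c_js_j$ then lies in $K$. So the groups $\Phi_{s_j}\subset c_j^{-1}Kc_j$ stay bounded, and $s_0$ is not polar.

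\step{Third step:} {\em the source of $\lambda$.} The group $A$ acts on the sections of the multiples of $L$ and of $\pi^*M=K_Z+cL$, with determinants of finite order. So the weights of $\lambda$ on these spaces have average zero. By equivariant Riemann--Roch the same holds asymptotically on $H^0(Y,kL)$ and $H^0(Y,kM)$. In particular $\lambda$ acts nontrivially on $Y$, and the lowest weights for $L$ and $M$ are negative.

These lowest weights are those of local generators along the fixed component $Y_0$ whose conormal weights $\mu_i$ are positive. Rescale so that the lowest weight for $L$ is $-1$. That for $M$ is then $\sum\mu_i/m_i-c$, where $m_i=1$ for a coordinate not defining a branch of $B$. A local equation of $s_0$ has weighted order $\ge1$ along $Y_0$. So the monomial valuation with weights $\mu_i$ has log discrepancy at most $\sum\mu_i/m_i-c<0$ with respect to $(Y,\Delta_{s_0})$.

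By lemma \ref{disc}, $s_0\in W^\vee$ for a critical stratum $W$, and $Y_0$ is the point $p$ where transversality fails. We are thus in the setting of lemma \ref{oko}, with $S=1$, and every monomial of $s_0$ has weight $\ge1$. Note that $L^n\ge3$, as $(Y,L)$ is not exceptional. If $W$ is a point, all the coordinates occur in $s_0$. Then all $\mu_i\ge1$, contradicting part 1 of that lemma.

\step{Final step:} {\em $W$ is a curve.} Call the coordinates $x_1,\dots,x_{n-1},y$, with $B_i=\{x_i=0\}$. The monomials $x_i$ and $y^2$ occur in $s_0$, so $\mu_i\ge1$ and $\mu_y\ge1/2$. The curve $W$ is the $y$-axis together with a point $p'$ at infinity. Put $\delta=L\cdot W$; note that $\delta\ge2$ and $m\ge3$.

By the choice of $\Xi$, the group $\CC$ moves $p$. So $\cc$ contains a $\lambda$-eigenvector $\xi$ not vanishing at $p$. It has weight $-\mu_y$, so it is nilpotent and kills $u$. As it preserves the ideals $(x_i)$, it acts on polynomials as a multiple of $\partial/\partial y$. Applying part 2 of lemma \ref{oko} to $\eta$ and $\xi\eta$ gives:
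\begin{equation}\label{star}
\hbox{a homogeneous $\eta\in V$ of weight $\ge1+3\mu_y$ does not involve $y$.}
\end{equation}
Some section restricts to $y^\delta$ on $W$, so $\delta\le4$.

Suppose that $p'$ is not a stratum. By lemma \ref{div}, $\delta=m\in\{3,4\}$, the numbers $B_i\cdot W/m_i$ are integers, and their sum is less than $m-3\le1$. So $B_i\cdot W\le0$ for some $B_i\supset W$. As $V$ separates tangent vectors at $p'$, it has a homogeneous element containing the monomial $x_iy^{\delta-B_i\cdot W}$. This contradicts (\ref{star}).

Hence $p'$ is a stratum. The reductive group $C_A$ fixes it, and so acts on $W$ through a torus with fixed points $p,p'$. All points of $\Aff\cap W^\vee$ outside $\Xi$ are polar, and the second and third steps apply to them. Consequently every member of $\Aff\cap W^\vee$ is tangent to $W$ at $p$.

Not all members of $\Aff$ are tangent at $p$. So there is a homogeneous $\eta\in F\cap V$ restricting to $y^j$ on $W$, with $j=0$ or $1$. For $t\ne0$ the section $s_0+t\eta\in\Aff$ is not tangent at $p$, hence is transversal to $W$. Thus the polynomial $s_0|_W/y^j$ has no nonzero critical value. Now $s_0|_W$ has degree $\delta$, because $s_0(p')\ne0$, and its only multiple root is a double root at $0$. Counting critical points gives $\delta-j-1=1-j$, so $\delta=2$.

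A monomial divisible by $y^3$ in an element of $V$ must therefore contain some $x_i$, and this is excluded by (\ref{star}). So $\xi^3V=0$, which contradicts lemma \ref{conic}.\qed

\noindent{\sc Proof of proposition \ref{norm}.} Suppose that the generic stabilizer in $\A$ is larger than $\Gb$. It then acts nontrivially on $V$, since $L$ is very ample on $Y$. Apply proposition \ref{desc} with $A_0=\A$ and $F_0=V_Z$. We get a section $s$, as generic as we wish, and a nilpotent $\xi$ with $\xi^3s=0$. By lemma \ref{inv} we have $m\ge3$ and an involution $\iota$.

Let $W$ be a stratum of minimal dimension, and let $V_j\subset V$ consist of the sections vanishing to order $\ge j$ along $W\cup\iota W$.

\step{First step:} {\em $\iota$ acts nontrivially on $V_1$.} If $\xi$ acts trivially on $W$, it does so on $\iota W$ too, and $\xi s$ is a nonzero anti-invariant element of $V_1$.

Otherwise $W\cong\P^1$ and lemma \ref{div} applies. The zeros of $s|_W$ are simple and their number is a multiple of $m\ge3$. Since $\xi^3s=0$, at most two of them lie on the open orbit of $\xi$. So $L\cdot W=m=3$, and $s$ vanishes at the fixed point of $\xi$ on $W$. Also $\xi^2s|_W\ne0$, whence $\iota W=W$. As $s$ is generic, $\CC$ moves the fixed point of $\xi$. Therefore $\cc$ maps onto the algebra $\mathfrak{sl}_2$ of vector fields on $W$.

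If $\iota$ were trivial on $V_1$, then $\xi=-\iota\xi\iota$ would annihilate $V_1$. The annihilator of $V_1$ is an ideal of $\cc$, so it would contain a copy of $\mathfrak{sl}_2$ acting nontrivially on $W$. Under this algebra $V$ would be the sum of $H^0(W,L)$ and of a trivial module. At a point of $W$ fixed by a maximal torus, all tangent weights of $Y$ would then have the same sign. This gives $B_i\cdot W>0$ for all $B_i\supset W$, and $M\cdot W<0$ by lemma \ref{div}, which is absurd.

\step{Second step.} Let now $A_0$ be the subgroup of $\A$ that normalizes $\Gb$ and preserves $W\cup\iota W$. There are finitely many possibilities for this group, so we may assume that $s$ lies in the corresponding set $\Omega$. The $V_j$ are $A_0$-modules and $\iota\in\Phi_s$. Let $N\ge1$ be the largest integer such that $\Phi_s$ acts nontrivially on $V_N$; by rigidity it is independent of $s\in\Omega$. Apply proposition \ref{desc} with $F_0=V_N$, and call its output again $s$ and $\xi$. We claim that $\xi V_j\subset V_{j+N}$ for all $j$.

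It is enough to argue along $W$, the case of $\iota W$ being the same. Filter $\bigoplus H^0(Y,kL)$ by the order along $W$, and let $d$ be the largest integer such that $\xi$ raises all orders by at least $d$. Then $\xi$ induces a nonzero locally nilpotent derivation of degree $d$ on the associated graded ring. Suppose $d<N$. Since $\xi s\in V_N$, this derivation kills the class of $s$. Inverting $s$, we obtain a nontrivial action of the additive group on the normal bundle of $W\setminus D_s$. It preserves the subbundles tangent to the $B_i$. Their complement is a torus bundle over $W\setminus D_s$, which is a point or, by lemma \ref{div}, an affine curve other than $\Aff^1$. This complement receives no nonconstant map from $\Aff^1$, a contradiction. The claim is proved.

It follows that $\xi^2V\subset V_{N+1}$. On $V_{N+1}$ the group $\Phi_s$ acts trivially, so $\xi$ acts there as its average, which is zero. Hence $\xi^3V=0$, contradicting lemma \ref{conic}.

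For the last assertion of the proposition, note that an automorphism of $X_s$ normalizing $H$ descends to $Z$ and preserves the branch divisor $\pi^{-1}(D_s)$.\qed

\end{document}
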